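\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Var}{Var}

\title{Clipping with Error Feedback for Online Robust Mean Estimation and Byzantine-Robust Nonconvex Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by distributed learning with untrusted nodes, we study online robust mean estimation: $n$ nodes report a vector in every round, a fraction $\alpha$ of them are malicious, and a server must commit to an estimate of each round's mean at once. For $(\alpha,\delta)$-stable data, hindsight allows total error $O(\delta)$. Kane, Diakonikolas, Xiao and Liu obtained $O(\delta\log T)$ online over $T$ rounds, leaving open whether the logarithm is necessary. We show that it is not. The logarithm is an accumulated clipping bias, and error feedback cancels it. The resulting estimator is deterministic and efficient, and allows arbitrary dependence across rounds. Used inside minibatch gradient descent on an objective with smoothness $L$, initial gap $\Delta$ and noise variance $\sigma^2$, it finds an $\epsilon$-stationary point with
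$O(L\Delta/\epsilon^2+L\Delta\sigma^2/(n\epsilon^4)+\alpha\sigma^2/\epsilon^2)$
stochastic gradients per node, for $\alpha$ bounded away from $1/2$ and $\epsilon$ above the unavoidable heterogeneity floor. Both noise terms are optimal. Earlier bounds in this model contain a term $\alpha/\epsilon^4$ or $\alpha^2/\epsilon^4$. Thus a constant fraction of Byzantine nodes does not prevent linear speedup in $n$.
\end{abstract}

\section{Introduction}
This paper concerns a server that repeatedly averages vectors sent by $n$ nodes, of which an unknown but fixed fraction $\alpha$ may send anything. The vectors may be sensor readings or stochastic gradients. Each average is used as soon as it is computed. If a node is exposed as malicious in round $100$, its influence on the first $99$ averages cannot be withdrawn. We ask how much this costs.

If the server could wait until the last round $T$, it would concatenate the reports of each node and solve one robust mean estimation problem. Spectral filtering then gives Euclidean error $O(\delta)$ whenever the clean data are $(\alpha,\delta)$-stable, in any dimension \cite{dkk,dk}. The online problem was introduced in \cite{kdxl}. That work gives an efficient estimator with error $O(\delta\log T)$. It also gives inefficient estimators with error independent of $T$ under further assumptions, chiefly that the data follow a product distribution. It leaves open whether error independent of $T$ is possible in general, and whether it is possible efficiently.

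A related gap appears in Byzantine-robust optimization. Without malicious nodes, the leading term in the number of stochastic gradients per node needed for $\epsilon$-stationarity is $1/(n\epsilon^4)$. With them, the factor $1/n$ becomes $1/n+\alpha^2$ in \cite{aela}, under almost surely bounded noise, and $1/n+\alpha$ in \cite{khj21,khj22,nnm}, under bounded variance. For fixed $\alpha$, these bounds stop improving as nodes are added. The work \cite{shi} shows that the second rate is optimal for a class of methods that see the reports through a generic per-round robust aggregator. Linear speedup is recovered in \cite{gbdr}, but in a stronger model where nodes share data and recompute one another's gradients.

Our estimator resembles the method of Yu, Jakoveti\'c and Kar \cite{yjk} for decentralized optimization under symmetric heavy-tailed noise, without adversaries. They apply a smooth clipping operator to deviations from a running estimate, and use error feedback to remove the bias that clipping introduces. We use their clipping operator and also pair clipping with feedback, here for adversarial reports. Symmetry is no longer available, and where \cite{yjk} has a scalar feedback weight, we have a matrix gain computed from the data.

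\begin{table}[t]
\centering
\begin{tabular}{cccc}
\toprule
Methods & Noise & Heterogeneous? & Gradients per node\\
\midrule
\cite{aela} & bounded & no & $\widetilde O\big((1/n+\alpha^2)L\Delta\sigma^2/\epsilon^4\big)$\\
\cite{khj21} & variance & no & $O\big((1/n+\alpha)L\Delta\sigma^2/\epsilon^4\big)$\\
\cite{khj22,nnm,shi} & variance & yes & $O\big((1/n+\alpha)L\Delta\sigma^2/\epsilon^4\big)$\\
This paper & variance & yes & $\Theta\big(L\Delta\sigma^2/(n\epsilon^4)+\alpha\sigma^2/\epsilon^2\big)$\\
\bottomrule
\end{tabular}
\caption{Noise-dependent terms in the cost of finding an $\epsilon$-stationary point. For earlier methods only the $\epsilon^{-4}$ term is shown. In the heterogeneous case $\epsilon$ is above the heterogeneity floor.}
\label{tab}
\end{table}

\subsection{Contributions}
\begin{enumerate}
\item We remove the factor $\log T$ from online robust mean estimation. For $(\alpha,\delta)$-stable data the error is at most $40\delta$ (Theorem \ref{thm:stable}). For arbitrary data, we match the offline bounded-covariance guarantee up to a constant at all times simultaneously, without knowing the covariance, for any fraction of corruptions below $1/2$ (Theorem \ref{thm:agg}).

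\item We determine, up to constants, the noise-dependent complexity of Byzantine-robust smooth nonconvex optimization under bounded variance (Theorems \ref{thm:opt} and \ref{thm:lower}, Table \ref{tab}). The Byzantine nodes add only the cost $\alpha\sigma^2/\epsilon^2$ of robustly estimating a \emph{single} gradient. To our knowledge, this is the first linear speedup in this model with a constant fraction of Byzantine nodes. The proof uses a logarithm-free spectral bound for adaptively generated noise with two moments (Lemma \ref{lm:noise}).
\end{enumerate}

\subsection{Related work}
\textit{Robust estimation and optimization}. Our clipping step is a variant of the soft filter \cite{scv,dhl,dk}, and keeping its weights from round to round is the approach of \cite{kdxl}. Stability of i.i.d.\ samples is studied in \cite{dkp}, and offline reweighting recently in \cite{ort}. In the streaming model of \cite{dkpp}, whole samples arrive one at a time and only a final answer is required, which is a different problem. Convex optimization with adversaries is treated in \cite{aal,glzw}. The works \cite{dd,zhu} apply spectral estimators to each round separately. This helps when the noise is spread over many directions, but not for general noise of variance $\sigma^2$.

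\textit{Tools}. The feedback step is a one-step norm-preserving extension, in the spirit of the Hahn--Banach theorem and of Parrott's theorem \cite{parrott}. Example \ref{ex} adapts the classical example for triangular truncation \cite{kp}. Lemma \ref{lm:round} combines Gaussian sign rounding \cite{nest} with the PAC-Bayesian method \cite{cg}.

\subsection{Paper organization}
Section \ref{sec:model} states the two problems, and Section \ref{sec:alg} builds the algorithms. The results are in Section \ref{sec:results} and their proofs in Section \ref{sec:proof}. Section \ref{sec:con} lists limitations. Auxiliary facts are in the Appendix.

\subsection{Notations}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\ip{A}{B}=\Tr(A^\top B)$. Inequalities and minima of vectors are componentwise. Node $i$ reports $y_i^t\in\R^d$ in round $t$, and its history is $Y_i^t=(y_i^1,\dots,y_i^t)\in\R^{td}$. The server outputs $\hat y^t$, with history $\hat Y^t$. A \emph{weight vector} is a nonzero $w\in[0,1/n]^n$. Its mass, mean and scatter are
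\[
|w|=\sum_i w_i,\qquad \mu_w^t=\frac1{|w|}\sum_i w_iY_i^t,\qquad
S_w^t=\sum_i w_i(Y_i^t-\mu_w^t)(Y_i^t-\mu_w^t)^\top .
\]
We write $\bar y_w^t\in\R^d$ for the last block of $\mu_w^t$, and $C_w^t$ for the lower left $d\times(t-1)d$ block of $S_w^t$. The upper left block is $S_w^{t-1}$, so $\|S_w^t\|$ is nondecreasing in $t$.

\section{Problem Model}
\label{sec:model}
The output $\hat y^t$ may depend only on the reports of rounds $1,\dots,t$.

\begin{assumption}
\label{as:byz}
There is an unknown set $H\subseteq[n]$ of honest nodes with $|H|\ge(1-\alpha)n$, where $\alpha<1/2$ is known and $\alpha n$ is a positive integer. The other nodes report arbitrary vectors.
\end{assumption}

For mean estimation we use the standard stability condition \cite{dk}.

\begin{assumption}
\label{as:stable}
There are $Z_1,\dots,Z_n,\mu^*\in\R^{Td}$ and $\delta\ge\alpha$ such that $Y_i^T=Z_i$ for $i\in H$ and, for every unit vector $v$ and every $I\subseteq[n]$ with $|I|\ge(1-\alpha)n$,
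\[
\Big|\frac1{|I|}\sum_{i\in I}\ip{v}{Z_i-\mu^*}\Big|\le\delta,\qquad
\Big|\frac1{|I|}\sum_{i\in I}\ip{v}{Z_i-\mu^*}^2-1\Big|\le\frac{\delta^2}{\alpha}.
\]
\end{assumption}

For optimization, each honest node holds a differentiable function $f_i:\R^d\to\R$, and the objective is $f=|H|^{-1}\sum_{i\in H}f_i$. Assumption \ref{as:stable} is replaced by the next two.

\begin{assumption}
\label{as:func}
The gradient of $f$ is $L$-Lipschitz, $f(x^1)-\inf f\le\Delta$ at the starting point $x^1$, and $|H|^{-1}\sum_{i\in H}\|\nabla f_i(x)-\nabla f(x)\|^2\le\zeta^2$ for all $x$.
\end{assumption}

\begin{assumption}
\label{as:noise}
Each oracle call of node $i\in H$ at a point $x$ uses a fresh independent sample. It returns a vector with mean $\nabla f_i(x)$ and mean squared deviation at most $\sigma^2$, where $\sigma>0$. The set $H$ is fixed in advance. Byzantine reports may depend on the functions, the algorithm, and all samples up to and including the current round.
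\end{assumption}

The following attack shows what makes the online problem difficult.

\begin{example}
\label{ex}
Let $d=1$ and $T=\alpha n\ge2$. Honest nodes always report $0$. Byzantine node $j\in[T]$ reports $\sqrt n/(j-t)$ in rounds $t<j$, a very large number $R$ in round $j$, and $0$ afterwards. Each Byzantine node thus exposes itself on purpose. Its removal lowers the scatter, which makes room for the next one.
\end{example}

\section{Algorithm development}
\label{sec:alg}
The server keeps a weight vector $w$, initially $\one/n$, and a level $\lambda>0$. While $\|S_w^t\|\ge\lambda$, it performs a \emph{clipping step}. Let $v$ be a leading unit eigenvector of $S_w^t$, let $a_i=\ip{v}{Y_i^t}$, and let $m$ be a median of $a_1,\dots,a_n$. For a parameter $\kappa\ge0$, put
\[
z_i=(a_i-m)\,\mathbb{I}\{|a_i-m|>\kappa\},\qquad \tau=\max_{i:\,w_i>0}z_i^2 .
\]
These deviations pass through the smoothed clipping operator of \cite{yjk}, and the weights shrink accordingly:
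\begin{equation}
\label{eq:clip}
\Psi(z)=\frac{\sqrt2\,z}{\sqrt{z^2+\tau}},\qquad w_i\leftarrow w_i\big(1-\Psi(z_i)^2\big).
\end{equation}
We will see that $\tau>0$ in all our applications. Each step sets at least one positive weight to zero. Beyond this, we only use that
\begin{equation}
\label{eq:psi}
z_i^2/\tau\le\Psi(z_i)^2\le\min(1,\,2z_i^2/\tau)\qquad\text{whenever }w_i>0,
\end{equation}
so the quadratic score of the usual soft filter would also serve.

The natural output is the weighted mean $\bar y_w^t$. Its bias accumulates, as the next proposition shows. The proof is in Appendix \ref{sec:example}.

\begin{proposition}
\label{prop}
In Example \ref{ex}, take $\lambda=16$, $\kappa=0$ and $\hat y^t=\bar y_w^t$. If $R$ is large enough, then $\|\hat Y^T\|^2\ge(\alpha/4)\log^2(T/2)$, although the honest mean is zero.
\end{proposition}

We correct this with error feedback. Let $M\in\R^{(t-1)d}$ record the past outputs. With its current weights, the server would have preferred to output $\mu_w^{t-1}$. It feeds the difference into the new output:
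\begin{equation}
\label{eq:ef}
e=\mu_w^{t-1}-M,\qquad \hat y^t=\bar y_w^t+C_w^t\,(\lambda I-S_w^{t-1})^{-1}e .
\end{equation}
For $t=1$ the second term is absent. The feedback cannot repair past outputs. It makes the present output lean against the direction in which the server has already been misled.

If the right level is unknown, clipping may remove too much mass. The server then raises the level, restores the weights, and resets $e$ to zero. This gives Algorithm \ref{alg:mean}. Algorithm \ref{alg:sgd} uses it to aggregate gradients.

\begin{algorithm}[t]
\caption{Online mean estimation with error feedback}
\label{alg:mean}
\begin{algorithmic}[1]
\Require initial level $\lambda_0>0$, budget $\bar\beta\in(0,1/2]$, threshold $\kappa\ge0$
\State $\lambda\gets\lambda_0$, \ $w\gets\one/n$, \ $M\gets$ the empty vector
\For{$t=1,2,\dots$}
\State receive $y_1^t,\dots,y_n^t$
\While{$\|S_w^t\|\ge\lambda$}
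\State apply the clipping step \eqref{eq:clip}
\State \textbf{if} $|w|<1-\bar\beta$ \textbf{then} $\lambda\gets4\lambda$, \ $w\gets\one/n$ \Comment{restart}
\EndWhile
\State \textbf{if} a restart occurred in this round \textbf{then} $M\gets\mu_w^{t-1}$ \label{ln:reset}
\State output $\hat y^t$ from \eqref{eq:ef} and set $M\gets(M,\hat y^t)$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{Byzantine-robust minibatch gradient descent}
\label{alg:sgd}
\begin{algorithmic}[1]
\Require $x^1$, number of rounds $T$, batch size $b$, one instance of Algorithm \ref{alg:mean}
\For{$t=1,\dots,T$}
\State each honest node reports the average $y_i^t$ of $b$ stochastic gradients at $x^t$
\State pass the reports to Algorithm \ref{alg:mean} and set $x^{t+1}\gets x^t-\hat y^t/L$
\EndFor
\State \Return $\hat x$, drawn uniformly from $x^1,\dots,x^T$
\end{algorithmic}
\end{algorithm}

\begin{remark}
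The histories need not be stored. Let $\Gamma$ be the $n\times n$ Gram matrix of the errors $Y_i^{t-1}-M$, and let $J=\Diag(w)-ww^\top/|w|$. The identity $(\lambda I-P^\top JP)^{-1}P^\top=P^\top(\lambda I-JPP^\top)^{-1}$ turns \eqref{eq:ef} into
\[
\hat y^t=\sum_i p_i\,y_i^t,\qquad p=(I-J\Gamma/\lambda)^{-1}w/|w| .
\]
Clipping steps and resets can also be computed from $\Gamma$ and the current reports. A round costs $O(n^2d+n^3)$ arithmetic operations, plus one $n\times n$ eigenproblem per clipping step. Over the whole run there are at most $n$ clipping steps per level.
\end{remark}

\section{Main results}
\label{sec:results}
The first theorem makes no assumption on the reports.

\begin{theorem}
\label{thm:agg}
Let $\beta\in(0,1/2)$ and $\theta=1-2\beta$. Run Algorithm \ref{alg:mean} with $\kappa=0$, $\bar\beta=\beta(1+\theta/2)$ and any $\lambda_0>0$. Then, for every $t$ and every weight vector $u$ with $|u|\ge1-\beta$,
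\[
\sum_{k=1}^t\|\hat y^k-\bar y_u^k\|^2\le\frac{10^4\beta}{\theta^3}\,\max\big(\lambda_0,\|S_u^t\|\big).
\]
\end{theorem}

\begin{theorem}
\label{thm:stable}
Suppose Assumptions \ref{as:byz} and \ref{as:stable} hold with $\alpha\le1/4$. Run Algorithm \ref{alg:mean} with $\lambda_0=1+200\delta^2/\alpha$, $\bar\beta=2\alpha$ and $\kappa=4\delta/\alpha$. Then $\|\hat Y^T-\mu^*\|\le40\delta$.
\end{theorem}

\begin{remark}
Known properties of i.i.d.\ samples \cite{dk,dkp} now transfer to the online problem. Let $\alpha$ be small and let $n$ be a sufficiently large polynomial in $Td/\alpha$. With high probability, the error is $O(\sqrt\alpha)$ for trajectories with covariance at most $I$ (Theorem \ref{thm:agg}), and $O(\alpha\sqrt{\log(1/\alpha)})$ for sub-Gaussian trajectories with covariance $I$ (Theorem \ref{thm:stable}). Both rates are optimal for these classes even offline.
\end{remark}

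\begin{theorem}
\label{thm:opt}
Suppose Assumptions \ref{as:byz}, \ref{as:func} and \ref{as:noise} hold, and let $\theta_0=1-2\alpha$. In Algorithm \ref{alg:sgd}, use the parameters of Theorem \ref{thm:agg} with $\beta=\alpha(1+\theta_0/2)$ and $0<\lambda_0\le\sigma^2/b$. Then, for an absolute constant $C$,
\[
\E\|\nabla f(\hat x)\|^2\le\frac{2L\Delta}{T}+\frac{C}{\theta_0^4}\Big(\frac{\sigma^2}{nb}+\frac{\alpha\sigma^2}{bT}+\alpha\zeta^2\Big).
\]
\end{theorem}

Making each of the four terms at most $\epsilon^2/4$ gives the complexity bound.

\begin{corollary}
\label{cor}
Let $C'=4C/\theta_0^4$ and $C'\alpha\zeta^2\le\epsilon^2\le L\Delta$. Take $T=\lceil8L\Delta/\epsilon^2\rceil$ and $b=\lceil C'\sigma^2\epsilon^{-2}\max(1/n,\alpha/T)\rceil$. Then $\E\|\nabla f(\hat x)\|^2\le\epsilon^2$. For $\alpha$ bounded away from $1/2$, the number of oracle calls per node is
\[
bT=O\Big(\frac{L\Delta}{\epsilon^2}+\frac{L\Delta\sigma^2}{n\epsilon^4}+\frac{\alpha\sigma^2}{\epsilon^2}\Big).
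\]
\end{corollary}

\begin{theorem}
\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Let $\epsilon^2\le c\min(L\Delta,\sigma^2)$. Consider any randomized protocol in which each node makes at most $N$ oracle calls. If it guarantees $\E\|\nabla f(\hat x)\|^2\le\epsilon^2$ in every dimension under Assumptions \ref{as:byz}, \ref{as:func} and \ref{as:noise} with $\zeta=0$, then
\[
N\ge c\Big(\frac{L\Delta\sigma^2}{n\epsilon^4}+\frac{\alpha\sigma^2}{\epsilon^2}\Big).
\]
\end{theorem}

\begin{remark}
The remaining term $L\Delta/\epsilon^2$ in Corollary \ref{cor} is the cost of noiseless gradient descent, and it is dominated when $\epsilon^2\le\sigma^2/n$. A floor of order $\alpha\zeta^2$ is unavoidable \cite{khj22}. There is no conflict with \cite{shi}, because Algorithm \ref{alg:mean} uses the identities of the nodes and their correlations across rounds.
\end{remark}

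\section{Convergence analysis}
\label{sec:proof}
\subsection{Preliminaries}
We say that $M\in\R^{td}$ is \emph{covered} by $(w,\lambda)$ if $\|S_w^t\|<\lambda$ and
\begin{equation}
\label{eq:cover}
\ip{v}{\mu_w^t-M}^2\le\Big(\frac1{|w|}-1\Big)\,v^\top(\lambda I-S_w^t)v\qquad\text{for all }v\in\R^{td}.
\end{equation}
The covered points form an ellipsoid around $\mu_w^t$. We will show that clipping only enlarges this ellipsoid, and that the feedback keeps $M$ inside it when a new round is appended. Neither step loses a constant factor, which is why the horizon does not appear. We omit the superscript $t$ when it is fixed.

\subsection{Intermediate lemmas}
We first relate the movement of the mean to the decrease of the scatter.

\begin{lemma}
\label{lm:split}
If $w'\le w$ are weight vectors, then $S_{w'}\preceq S_w$ and, for all $v$,
\[
\ip{v}{\mu_{w'}-\mu_w}^2\le\Big(\frac1{|w'|}-\frac1{|w|}\Big)\,v^\top(S_w-S_{w'})v .
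\]
\end{lemma}
\begin{proof}
Assume $w'\ne w$. Let $a_i=\ip{v}{Y_i-\mu_w}$ and $\bar a=\ip{v}{\mu_{w'}-\mu_w}$. Then $\sum_iw_i'a_i^2=v^\top S_{w'}v+|w'|\bar a^2$. Since $\sum_i(w_i-w_i')a_i=-|w'|\bar a$, Cauchy--Schwarz gives $\sum_i(w_i-w_i')a_i^2\ge|w'|^2\bar a^2/(|w|-|w'|)$. Adding the two relations yields
\[
v^\top(S_w-S_{w'})v\ge\frac{|w|\,|w'|}{|w|-|w'|}\,\bar a^2 .\qedhere
\]
\end{proof}

\begin{lemma}
\label{lm:mono}
If $M$ is covered by $(w,\lambda)$ and $w'\le w$ is a weight vector, then $M$ is covered by $(w',\lambda)$.
\end{lemma}
\begin{proof}
We have $S_{w'}\preceq S_w\prec\lambda I$. By \eqref{eq:cover}, Lemma \ref{lm:split} and Cauchy--Schwarz in $\R^2$,
\begin{align*}
|\ip{v}{\mu_{w'}-M}|
&\le\sqrt{\Big(\tfrac1{|w|}-1\Big)v^\top(\lambda I-S_w)v}+\sqrt{\Big(\tfrac1{|w'|}-\tfrac1{|w|}\Big)v^\top(S_w-S_{w'})v}\\
&\le\sqrt{\Big(\tfrac1{|w'|}-1\Big)v^\top(\lambda I-S_{w'})v}.\qedhere
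\end{align*}
\end{proof}

The next lemma explains the choice of gain in \eqref{eq:ef}.

\begin{lemma}
\label{lm:inv}
At the end of every round of Algorithm \ref{alg:mean}, $|w|\ge1-\bar\beta$ and $M$ is covered by $(w,\lambda)$.
\end{lemma}
\begin{proof}
We use induction on $t$. When the loop ends, $|w|\ge1-\bar\beta$ and
\[
Q:=\lambda I-S_w^t=\begin{pmatrix}Q_1&-(C_w^t)^\top\\-C_w^t&Q_2\end{pmatrix}\succ0,\qquad Q_1=\lambda I-S_w^{t-1}.
\]
If $t=1$ or a restart occurred, the new $M$ equals $\mu_w^t$ and is covered. Otherwise the level is unchanged and the weights have only decreased, so the old $M$ is covered by $(w,\lambda)$ by Lemma \ref{lm:mono}. Taking $v=Q_1^{-1}e$ in \eqref{eq:cover} gives $e^\top Q_1^{-1}e\le1/|w|-1$. Put $h=(Q_1^{-1}e,0)\in\R^{td}$. By \eqref{eq:ef},
\[
\mu_w^t-(M,\hat y^t)=(e,\,-C_w^tQ_1^{-1}e)=Qh .
\]
For every $v$, we have $\ip{v}{Qh}^2\le(h^\top Qh)(v^\top Qv)$, and $h^\top Qh=e^\top Q_1^{-1}e$. This is \eqref{eq:cover} for the new $M$.
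\end{proof}

We next bound the mass removed by clipping.

\begin{lemma}
\label{lm:mass}
Let $u$ be a weight vector and $\eta\in(0,1)$. Suppose $w$ is obtained from $\one/n$ by clipping steps, possibly in different rounds, and that before each step the current weights and deviations satisfy $2\sum_iu_iz_i^2\le\eta\sum_iw_iz_i^2$. Then
\[
1-|w|\le\frac{1-|u|}{1-\eta},\qquad \sum_inu_i\Big(\frac1n-w_i\Big)\le\eta\,(1-|w|).
\]
\end{lemma}
\begin{proof}
A step removes $\ell_i=w_i\Psi(z_i)^2$ from node $i$. By \eqref{eq:psi} and $nw_i\le1$,
\[
\sum_inu_i\ell_i\le\frac2\tau\sum_iu_iz_i^2\le\frac\eta\tau\sum_iw_iz_i^2\le\eta\sum_i\ell_i .
\]
Summing over the steps proves the second claim. Adding $\sum_i(1-nu_i)(1/n-w_i)\le1-|u|$ to it gives $1-|w|\le\eta(1-|w|)+1-|u|$, which is the first.
\end{proof}

\begin{lemma}
\label{lm:level}
In the setting of Theorem \ref{thm:agg}, the level at the end of round $t$ is at most $\max(\lambda_0,\,72\|S_u^t\|/\theta^2)$.
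\end{lemma}
\begin{proof}
Consider a clipping step in a round $k\le t$. As $\kappa=0$, we have $\sum_iw_iz_i^2\ge v^\top S_w^kv\ge\lambda$, and in particular $\tau>0$. Let $\bar a=\ip{v}{\mu_u^k}$. At least $n/2$ nodes satisfy $|a_i-\bar a|\ge|m-\bar a|$, and their $u$-mass is at least $1/2-\beta=\theta/2$. Hence $(m-\bar a)^2\le2\|S_u^t\|/\theta$, and
\[
\sum_iu_iz_i^2=v^\top S_u^kv+|u|(m-\bar a)^2\le3\|S_u^t\|/\theta .
\]
At any level $\lambda\ge18\|S_u^t\|/\theta^2$, Lemma \ref{lm:mass} therefore applies with $\eta=\theta/3$. It gives $1-|w|\le\beta/(1-\theta/3)\le\bar\beta$. So no restart occurs from such a level in rounds $1,\dots,t$. A restart multiplies the level by $4$, and the claim follows.
\end{proof}

The last lemma concerns the noise in Algorithm \ref{alg:sgd}. Let $\xi_i^t=y_i^t-\nabla f_i(x^t)$ for $i\in H$, and let $\Xi$ be the $|H|\times Td$ matrix with rows $(\xi_i^1,\dots,\xi_i^T)$. Its rows depend on each other through the iterates. With only two moments, $\|\Xi\|$ may be as large as $\|\Xi\|_F$. We show that a diagonal matrix of small trace absorbs the excess.

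\begin{lemma}
\label{lm:noise}
Let $\nu=n\sigma^2/b$. Let $\Phi(\Xi)$ be the least trace of a diagonal matrix $D\succeq0$ with $\Xi\Xi^\top\preceq51\nu I+D$. Then $\E\,\Phi(\Xi)\le43\nu T$.
\end{lemma}
\begin{proof}
By semidefinite duality (both programs are strictly feasible),
\begin{equation}
\label{eq:dual}
\Phi(\Xi)=\max\big\{\ip{\Xi\Xi^\top}{X}-51\nu\Tr X:\ X\succeq0,\ X_{ii}\le1\text{ for all }i\big\}.
\end{equation}
In particular, $\Phi$ is convex in $\Xi$.

\textbf{Step 1}. We symmetrize. Let $\Xi'$ be the noise of independent extra minibatches at the same points $x^t$, which are shown to no one. It has mean zero given the whole run. By Jensen's inequality, $\E\Phi(\Xi)\le\E\Phi(\tilde\Xi)$ for $\tilde\Xi=\Xi-\Xi'$. Let $\E_t$ denote expectation given everything before round $t$, including the earlier extra minibatches. Under $\E_t$, the blocks $\tilde\xi_i^t$, $i\in H$, are independent and symmetric, and $\sum_i\E_t\|\tilde\xi_i^t\|^2\le2\nu$.

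\textbf{Step 2}. We clip each round. Let $\ell=(\|\tilde\xi_i^t\|)_{i\in H}$, and let $g_t$ be the $\ell_1$-distance from $\ell$ to the Euclidean ball of radius $2\sqrt\nu$ about $0$. This distance is $1$-Lipschitz in each coordinate, so the Efron--Stein inequality \cite{blm} gives $\Var_t g_t\le\sum_i\Var_t\ell_i\le2\nu$. By Markov's inequality, $g_t=0$ with conditional probability at least $1/2$. Thus $(\E_tg_t)^2\le\E_tg_t^2/2$, and
\begin{equation}
\label{eq:g}
\E_tg_t^2\le4\nu .
\end{equation}
Take a nearest point $\ell'$ of the ball with $0\le\ell'\le\ell$, as a measurable function of $\ell$. (Clipping the entries of $\ell$ at a common level gives one.) Write $\tilde\Xi=U+V$, where $V$ has blocks $V_i^t=(\ell_i'/\ell_i)\tilde\xi_i^t$, with $0/0=0$. Then $\sum_i\|V_i^t\|^2\le4\nu$ and $\sum_i\|U_i^t\|=g_t$. Every feasible $X$ in \eqref{eq:dual} has $|X_{ij}|\le1$, so
\begin{equation}
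\label{eq:U}
\ip{UU^\top}{X}\le\sum_tg_t^2 .
\end{equation}

\textbf{Step 3}. We bound the clipped part. Fix $s\in\{\pm1\}^H$. Flipping the signs of any of the blocks $\tilde\xi_i^t$ changes neither their conditional law nor $\ell$. Lemma \ref{lm:mgf} therefore gives
\[
\E_t\exp\Big(\frac1{16\nu}\Big\|\sum_is_iV_i^t\Big\|^2\Big)\le\sqrt2 .
\]
By the tower property, $\E\exp(s^\top VV^\top s/(16\nu))\le2^{T/2}$. Let $F=\log\E_s\exp(s^\top VV^\top s/(16\nu))$, where $\E_s$ averages over uniform signs only. By Jensen's inequality, $\E F\le(T/2)\log2$. Lemma \ref{lm:round}, with $A=VV^\top/(16\nu)$, gives for all feasible $X$
\begin{equation}
\label{eq:V}
\ip{VV^\top}{X}\le8\pi\nu\Tr X+16\pi\nu F .
\end{equation}
Now $\tilde\Xi\tilde\Xi^\top\preceq2UU^\top+2VV^\top$ and $16\pi<51$. So \eqref{eq:U} and \eqref{eq:V} imply $\Phi(\tilde\Xi)\le2\sum_tg_t^2+32\pi\nu F$. By \eqref{eq:g}, the expectation is at most $(8+16\pi\log2)\nu T\le43\nu T$.
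\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:agg}]
We have $1-2\bar\beta=\theta(1-\beta)\ge\theta/2$, so $\gamma:=1/(1-2\bar\beta)-1\le6\beta/\theta$. Consider the state $(w,\lambda,M)$ at the end of a round $k$, and any weight vector $u'$ with $|u'|\ge1-\bar\beta$. The vector $w'=\min(w,u')$ has mass at least $1-2\bar\beta$. Lemmas \ref{lm:inv} and \ref{lm:mono} give $\|M-\mu_{w'}^k\|^2\le\gamma\lambda$, and Lemma \ref{lm:split} gives $\|\mu_{w'}^k-\mu_{u'}^k\|^2\le\gamma\|S_{u'}^k\|$. Hence
\begin{equation}
\label{eq:any}
\|M-\mu_{u'}^k\|\le\sqrt{\gamma\lambda}+\sqrt{\gamma\|S_{u'}^k\|}.
\end{equation}

The record $M$ differs from the true outputs only through line \ref{ln:reset}. Suppose that line resets $M$ in round $k+1$, with new weights $u'$ and new level $\lambda'\ge4\lambda$. Then $\|S_{u'}^k\|<\lambda'$, so by \eqref{eq:any} the reset moves $M$ by at most $\frac32\sqrt{\gamma\lambda'}$. Successive values of $\lambda'$ grow by a factor of at least $4$. If $\lambda_t$ is the level at the end of round $t$, these moves sum to at most $3\sqrt{\gamma\lambda_t}$. Applying \eqref{eq:any} once more, with $k=t$ and $u'=u$, we get
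\[
\|\hat Y^t-\mu_u^t\|\le4\sqrt{\gamma\lambda_t}+\sqrt{\gamma\|S_u^t\|}.
\]
Let $\Lambda=\max(\lambda_0,\|S_u^t\|)$. By Lemma \ref{lm:level}, the right side is at most $35\sqrt{\gamma\Lambda}/\theta$. Its square is at most $7350\,\beta\Lambda/\theta^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
The algorithm commutes with translations, so assume $\mu^*=0$. Let $\rho=\delta^2/\alpha\ge\alpha$, so that $\lambda_0=1+200\rho$ and $\kappa^2=16\rho/\alpha$. For a unit vector $v\in\R^{td}$, padded with zeros, put $c_i=\ip{v}{Z_i}$. Applying stability to $[n]$ and to the complement of a set $B$ gives
\begin{equation}
\label{eq:tail}
\frac1n\sum_ic_i^2\le1+\rho,\qquad \frac1n\sum_{i\in B}c_i^2\le2\rho+\alpha\le3\rho\quad\text{if }|B|\le\alpha n .
\end{equation}

\textbf{Step 1}. We show that no restart occurs. Consider a clipping step at level $\lambda_0$ with direction $v$, and let $u_i=1/n$ on $H$ and $u_i=0$ elsewhere. For $i\in H$ we have $a_i=c_i$. At least $n/4$ honest nodes satisfy $|a_i|\ge|m|$. Hence $m^2\le4(1+\rho)$, and $\alpha m^2\le5\rho$.

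An honest node with $z_i\ne0$ has $|c_i|>(4-\sqrt5)\sqrt{\rho/\alpha}>\sqrt{3\rho/\alpha}$. By \eqref{eq:tail} there are fewer than $\alpha n$ such nodes. Using \eqref{eq:tail} again,
\[
\sum_iu_iz_i^2\le6\rho+2\alpha m^2\le16\rho .
\]
On the other hand, $a_i^2\le2z_i^2+2\kappa^2+2m^2$ for every $i$. Applying this to the Byzantine nodes,
\[
1+200\rho\le v^\top S_w^tv\le\sum_iw_ia_i^2\le1+\rho+2\sum_iw_iz_i^2+32\rho+10\rho .
\]
So $\sum_iw_iz_i^2\ge64\rho$, and in particular $\tau>0$. Lemma \ref{lm:mass} applies with $\eta=1/2$. The total mass removed is at most $2\alpha$, and the honest mass removed is at most $\alpha$. Thus there is no restart, and $M=\hat Y^T$ at the end.

\textbf{Step 2}. We bound the error. Let $w'$ be the final weights, set to zero outside $H$. Then $|w'|\ge1-2\alpha\ge1/2$. The vector $r=\one/n-w'$ has entries in $[0,1/n]$ and mass at most $2\alpha$. For any unit $v$, \eqref{eq:tail} gives $\sum_ir_ic_i^2\le6\rho$, and so $|\sum_ir_ic_i|\le\sqrt{12}\,\delta$. Consequently $|\sum_iw_i'c_i|\le4.5\delta$. Since $\delta^2\le\rho/4$,
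\[
|\ip{v}{\mu_{w'}^T}|\le9\delta,\qquad v^\top S_{w'}^Tv\ge1-7\rho-2(4.5\delta)^2\ge1-18\rho .
\]
By Lemmas \ref{lm:inv} and \ref{lm:mono}, $\hat Y^T$ is covered by $(w',\lambda_0)$. Therefore
\[
\ip{v}{\mu_{w'}^T-\hat Y^T}^2\le4\alpha\cdot218\rho\le(30\delta)^2 ,
\]
and $|\ip{v}{\hat Y^T}|\le39\delta$ for every unit $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $G=(\nabla f(x^1),\dots,\nabla f(x^T))$. By smoothness,
\[
f(x^{t+1})\le f(x^t)-\frac1{2L}\|\nabla f(x^t)\|^2+\frac1{2L}\|\hat y^t-\nabla f(x^t)\|^2 .
\]
Summing over $t$ gives
\begin{equation}
\label{eq:descent}
\E\|\nabla f(\hat x)\|^2\le\frac{2L\Delta}T+\frac1T\,\E\|\hat Y^T-G\|^2 .
\end{equation}
Let $B$ have rows $(\nabla f_i(x^t)-\nabla f(x^t))_{t\le T}$, $i\in H$. Then $B^\top\one=0$ and $\|B\|_F^2\le nT\zeta^2$, and $Y_i^T-G$ is row $i$ of $\Xi+B$.

Theorem \ref{thm:agg} holds on every sample path, so we may choose $u$ in hindsight. Take $D$ attaining $\Phi=\Phi(\Xi)$ in Lemma \ref{lm:noise}, and put $K=51\nu+\Phi/(n(\beta-\alpha))$. For $i\in H$, define the smoothly clipped weights
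\[
u_i=\frac1n\cdot\frac{K}{K+D_{ii}},\qquad r_i=\frac1n-u_i=\frac1n\cdot\frac{D_{ii}}{K+D_{ii}},
\]
and let $u_i=0$ outside $H$. Then $\sum_{i\in H}r_i\le\Phi/(nK)\le\beta-\alpha$, so $|u|\ge1-\beta\ge1/2$. Below, vectors and matrices are indexed by $H$.

Since $\Xi\Xi^\top\preceq KI+D=(K/n)\Diag(u)^{-1}$,
\begin{equation}
\label{eq:Su}
\|S_u^T\|\le\|\Diag(u)^{1/2}(\Xi+B)\|^2\le2K/n+2T\zeta^2 .
\end{equation}
Next, $|u|(\mu_u^T-G)=\Xi^\top\one/n-\Xi^\top r-B^\top r$. The three terms satisfy
\[
\E\|\Xi^\top\one/n\|^2\le\frac{T\nu}{n^2},\qquad
\|\Xi^\top r\|^2\le\sum_ir_i^2(K+D_{ii})\le\frac{\Phi}{n^2},\qquad
\|B^\top r\|^2\le\alpha T\zeta^2 .
\]
The first uses conditional independence within a round, and the last uses $\|r\|^2\le(\beta-\alpha)/n\le\alpha/n$. With Lemma \ref{lm:noise} and $\beta-\alpha=\alpha\theta_0/2$, we obtain
\begin{equation}
\label{eq:mu}
\E\|\mu_u^T-G\|^2\le12\Big(\frac{44T\sigma^2}{nb}+\alpha T\zeta^2\Big),\qquad
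\frac{\E K}n\le\frac{51\sigma^2}b+\frac{86T\sigma^2}{\alpha\theta_0nb}.
\end{equation}
Finally, $\beta\le3\alpha/2$ and $1-2\beta\ge\theta_0/2$. Theorem \ref{thm:agg}, \eqref{eq:Su} and \eqref{eq:mu} give
\[
\E\|\hat Y^T-G\|^2\le2\,\E\|\hat Y^T-\mu_u^T\|^2+2\,\E\|\mu_u^T-G\|^2
\le\frac C{\theta_0^4}\Big(\frac{T\sigma^2}{nb}+\frac{\alpha\sigma^2}b+\alpha T\zeta^2\Big).
\]
Substituting into \eqref{eq:descent} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
It suffices to prove each of the two terms separately. When all nodes are honest and share one oracle, a single machine can simulate the protocol with $nN$ calls. Lemma \ref{lm:arj} then gives the first term.

For the second we use the usual two-point mixture argument. Suppose $N\le\alpha\sigma^2/(36\epsilon^2)$. Let $x^1=0$ and $p=9\epsilon^2/\sigma^2$. All nodes hold $f_+$, or all hold $f_-$, where $f_\pm(x)=\frac L2\|x\|^2\pm3\epsilon x_1$. The oracle returns $Lx\pm(3\epsilon/p)\,\omega e_1$, where $\omega$ is Bernoulli with mean $p$ and $e_1$ is the first basis vector. For $c\le1/9$, we have $p\le1$ and the assumptions hold.

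The $N$ signed samples $\pm\omega$ of a node have law $(1-q)P_0+qP_\pm$. Here $P_0$ is the point mass at the zero sequence, $P_\pm$ is the law given a nonzero sequence, and $q\le Np\le\alpha/4$. Before the run, make each node Byzantine independently with probability $q/(1+q)$. A Byzantine node follows the protocol with samples drawn from $P_\mp$. Under either sign, the nodes then have independent data with law
\[
\frac{(1-q)P_0+qP_++qP_-}{1+q}.
\]
So the law of $\hat x$ does not depend on the sign. Since $\|\nabla f_+(x)\|+\|\nabla f_-(x)\|\ge6\epsilon$ for all $x$, one sign has $\|\nabla f(\hat x)\|\ge3\epsilon$ with probability at least $1/2$. By Markov's inequality, more than $\alpha n$ nodes are Byzantine with probability at most $1/4$. Hence, for some fixed Byzantine set of size at most $\alpha n$, we have $\|\nabla f(\hat x)\|\ge3\epsilon$ with probability at least $1/4$. Then $\E\|\nabla f(\hat x)\|^2\ge9\epsilon^2/4$, a contradiction.
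\end{proof}

\section{Conclusion}
\label{sec:con}
We have shown that, for stable or bounded-covariance data, committing to estimates online costs only a constant factor in robust mean estimation. Clipping alone accumulates a logarithmic bias, and feeding back the past error removes it. As a consequence, Byzantine nodes do not affect the order of the $\epsilon^{-4}$ term in smooth nonconvex stochastic optimization.

The constants are large and have not been optimized, and we report no experiments. The method needs a central server and persistent node identities. We do not treat decentralized networks, or ask whether light-tailed noise allows a smaller term than $\alpha\sigma^2/\epsilon^2$.

\section{Appendix}
\subsection{Proof of Proposition \ref{prop}}
\label{sec:example}
Fix $n$ and $T$ and let $R\to\infty$. We show by induction that, after round $t$, nodes $1,\dots,t$ have weight zero and all others have weight $(1-o(1))/n$. In round $t$, the report $R$ triggers a clipping step whose direction tends, up to sign, to the $t$-th coordinate vector. The median is $0$. Node $t$ has $|z_t|=(1+o(1))R$, while the other nodes of positive weight have bounded $z_i$. The step therefore removes node $t$ and multiplies the other weights by $1-o(1)$.

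After this step, $S_w^t\preceq A^\top A$ with $A=(1/(j-k))_{k\le t<j\le T}$. Up to the order of its columns, $A$ is a submatrix of the Hilbert matrix, so $\|A\|\le\pi$ by Hilbert's inequality. As $\pi^2<16$, no further step occurs in this round. The output is at least $(1-o(1))\,n^{-1/2}\log(T-t+1)$. Hence
\[
\|\hat Y^T\|^2\ge\frac{1-o(1)}n\sum_{k=1}^T\log^2k\ge(1-o(1))\,\frac\alpha2\log^2(T/2).\qquad\square
\]

\subsection{Technical Lemmas}
In the next two lemmas, $s$ is a vector of independent uniform signs.

\begin{lemma}
\label{lm:mgf}
If $\sum_i\|v_i\|^2\le1/4$, then $\E\exp\|\sum_is_iv_i\|^2\le\sqrt2$.
\end{lemma}
\begin{proof}
Let $g$ be a standard Gaussian vector and $P=\sum_iv_iv_i^\top$. The expectation equals
\[
\E\prod_i\cosh\big(\sqrt2\ip{g}{v_i}\big)\le\E e^{g^\top Pg}=\det(I-2P)^{-1/2}\le(1-2\Tr P)^{-1/2}\le\sqrt2 .\qedhere
\]
\end{proof}

\begin{lemma}
\label{lm:round}
If $A\succeq0$, $X\succeq0$ and $X_{ii}\le1$ for all $i$, then $\ip{A}{X}\le\frac\pi2\Tr X+\pi\log\E e^{s^\top As}$.
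\end{lemma}
\begin{proof}
The matrix $\bar X=X/2+\Diag(1-X_{ii}/2)$ is positive definite with unit diagonal. Let $\mathsf Q$ be the law of the signs of a Gaussian vector with mean zero and covariance $\bar X$. Its second moment matrix has entries $\frac2\pi\arcsin\bar X_{ij}$. By the power series of $\arcsin$ and the Schur product theorem, this matrix dominates $\frac2\pi\bar X\succeq X/\pi$. By data processing, the relative entropy of $\mathsf Q$ with respect to the uniform law is at most
\[
-\tfrac12\log\det\bar X\le-\tfrac12\sum_i\log(1-X_{ii}/2)\le\tfrac12\Tr X .
\]
The Donsker--Varadhan inequality gives $\ip{A}{X}/\pi\le\E_{\mathsf Q}[s^\top As]\le\frac12\Tr X+\log\E e^{s^\top As}$.
\end{proof}

\begin{lemma}[\cite{acd}]
\label{lm:arj}
There are absolute constants $c_1,c_2>0$ such that the following holds for $\epsilon\le c_1\sqrt{L\Delta}$. Suppose a randomized algorithm finds $\hat x$ with $\E\|\nabla f(\hat x)\|\le\epsilon$ in every dimension, for every $L$-smooth $f$ with initial gap at most $\Delta$ and every unbiased gradient oracle of variance at most $\sigma^2$. Then it needs at least $c_2L\Delta\sigma^2/\epsilon^4$ oracle calls.
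\end{lemma}

\begin{thebibliography}{99}
\small
\bibitem{aal} D. Alistarh, Z. Allen-Zhu and J. Li. Byzantine stochastic gradient descent. NeurIPS, 2018.
\bibitem{aela} Z. Allen-Zhu, F. Ebrahimian, J. Li and D. Alistarh. Byzantine-resilient non-convex stochastic gradient descent. ICLR, 2021.
\bibitem{nnm} Y. Allouah, S. Farhadkhani, R. Guerraoui, N. Gupta, R. Pinot and J. Stephan. Fixing by mixing: A recipe for optimal Byzantine ML under heterogeneity. AISTATS, 2023.
\bibitem{acd} Y. Arjevani, Y. Carmon, J. Duchi, D. Foster, N. Srebro and B. Woodworth. Lower bounds for non-convex stochastic optimization. \emph{Mathematical Programming}, 199, 2023.
\bibitem{blm} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{cg} O. Catoni and I. Giulini. Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression. Preprint, 2017.
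\bibitem{dd} D. Data and S. Diggavi. Byzantine-resilient SGD in high dimensions on heterogeneous data. ISIT, 2021.
\bibitem{dkk} I. Diakonikolas, G. Kamath, D. Kane, J. Li, A. Moitra and A. Stewart. Robust estimators in high dimensions without the computational intractability. FOCS, 2016.
\bibitem{dk} I. Diakonikolas and D. Kane. \emph{Algorithmic High-Dimensional Robust Statistics}. Cambridge University Press, 2023.
\bibitem{dkp} I. Diakonikolas, D. Kane and A. Pensia. Outlier robust mean estimation with subgaussian rates via stability. NeurIPS, 2020.
\bibitem{dkpp} I. Diakonikolas, D. Kane, A. Pensia and T. Pittas. Streaming algorithms for high-dimensional robust statistics. ICML, 2022.
\bibitem{dhl} Y. Dong, S. Hopkins and J. Li. Quantum entropy scoring for fast robust mean estimation and improved outlier detection. NeurIPS, 2019.
\bibitem{glzw} C. Gao, A. Lowy, X. Zhou and S. Wright. Optimal rates for robust stochastic convex optimization. FORC, 2025.
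\bibitem{gbdr} E. Gorbunov, A. Borzunov, M. Diskin and M. Ryabinin. Secure distributed training at scale. ICML, 2022.
\bibitem{kdxl} D. Kane, I. Diakonikolas, H. Xiao and S. Liu. Online robust mean estimation. SODA, 2024.
\bibitem{khj21} S. P. Karimireddy, L. He and M. Jaggi. Learning from history for Byzantine robust optimization. ICML, 2021.
\bibitem{khj22} S. P. Karimireddy, L. He and M. Jaggi. Byzantine-robust learning on heterogeneous datasets via bucketing. ICLR, 2022.
\bibitem{kp} S. Kwapie\'n and A. Pe{\l}czy\'nski. The main triangle projection in matrix spaces and its applications. \emph{Studia Mathematica}, 34, 1970.
\bibitem{nest} Yu. Nesterov. Semidefinite relaxation and nonconvex quadratic optimization. \emph{Optimization Methods and Software}, 9, 1998.
\bibitem{ort} R. I. Oliveira, Z. F. Rico and P. Thompson. The optimization landscape of robust high-dimensional mean estimation: stability, moment adaptation, and mirror descent reweighting. arXiv:2611.14966, 2026.
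\bibitem{parrott} S. Parrott. On a quotient norm and the Sz.-Nagy--Foia\c{s} lifting theorem. \emph{Journal of Functional Analysis}, 30, 1978.
\bibitem{shi} Q. Shi, J. Peng, K. Yuan, X. Wang and Q. Ling. Optimal complexity in Byzantine-robust distributed stochastic optimization with data heterogeneity. Preprint, 2025.
\bibitem{scv} J. Steinhardt, M. Charikar and G. Valiant. Resilience: A criterion for learning in the presence of arbitrary outliers. ITCS, 2018.
\bibitem{yjk} S. Yu, D. Jakoveti\'c and S. Kar. Smoothed gradient clipping and error feedback for decentralized optimization under symmetric heavy-tailed noise. arXiv:2310.16920, 2023.
\bibitem{zhu} B. Zhu, L. Wang, Q. Pang, S. Wang, J. Jiao, D. Song and M. I. Jordan. Byzantine-robust federated learning with optimal statistical rates. AISTATS, 2023.
\end{thebibliography}

\end{document}
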